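# A short proof of the weight part of Serre's conjecture for GL(2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gee, Liu and Savitt proved the weight part of Serre's conjecture for GL(2) over totally real fields by showing that the crystalline and explicit Serre weights of a two-dimensional mod $p$ local Galois representation coincide. We give a short proof of this equality for every $p$-adic field and every weight. It uses only general facts about Breuil–Kisin modules and local Galois cohomology.

## 1. Introduction

### 1.1. The theorems

Let $K/\mathbb Q_p$ be finite, with ramification index $e$ and residue field $k$ of order $q=p^f$. Let $K_2$ be its unramified quadratic extension. The cyclotomic character $\varepsilon$ has Hodge–Tate weight $1$.

Index the embeddings $\iota_i:W(k)\to\overline{\mathbb Z}_p$ by $i\in\mathbb Z/f$, so that $\iota_i\circ\varphi=\iota_{i-1}$. Let $\omega_i$ be the corresponding fundamental characters of $I_K$. Define $\tilde\omega_j$, for $j\in\mathbb Z/2f$, compatibly for $K_2$, so that $\tilde\omega_i\tilde\omega_{i+f}=\omega_i$. For $\kappa:K\hookrightarrow\overline{\mathbb Q}_p$, write $\kappa\mid i$ if $\kappa$ extends $\iota_i$. Choose one $\kappa_i\mid i$ for each $i$.

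A Serre weight is a representation of $\mathrm{GL}_2(k)$ of the form
$$\sigma_{a,b}=\bigotimes_i\big(\det{}^{b_i}\otimes\mathrm{Sym}^{a_i-b_i}k^2\big)\otimes_{k,\iota_i}\overline{\mathbb F}_p,\qquad b_i,\ a_i-b_i\in[0,p-1].$$
Let $\bar r:G_K\to \mathrm{GL}_2(\overline{\mathbb F}_p)$ be continuous. Following [BLGG], define two sets of Serre weights.

* $\sigma_{a,b}\in W^{\rm cris}(\bar r)$ if $\bar r$ has a crystalline lift with Hodge–Tate weights $\{b_i,a_i+1\}$ at each $\kappa_i$ and $\{0,1\}$ at all other embeddings.
* For reducible $\bar r$, $\sigma_{a,b}\in W^{\rm explicit}(\bar r)$ if there is such a lift which is upper triangular.
* For irreducible $\bar r$, $\sigma_{a,b}\in W^{\rm explicit}(\bar r)$ if $\bar r|_{I_K}\cong\theta\oplus\theta^q$ with
$$\theta=\prod_{j\in J}\tilde\omega_j^{\,a_j+1+\ell_j}\prod_{j\notin J}\tilde\omega_j^{\,b_j+e-1-\ell_j}.$$
Here $J\subset\mathbb Z/2f$ contains exactly one element of each pair $\{j,j+f\}$, and $\ell_j=\ell_{j+f}\in[0,e-1]$.

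**Theorem 1.** *We have $W^{\rm cris}(\bar r)=W^{\rm explicit}(\bar r)$, and this set is independent of the choice of the $\kappa_i$.*

**Theorem 2.** *Let $p>2$, let $F$ be totally real, and let $\bar\rho:G_F\to\mathrm{GL}_2(\overline{\mathbb F}_p)$ be continuous and modular. Suppose that $\bar\rho|_{G_{F(\zeta_p)}}$ is irreducible and, if $p=5$, that its projective image is not $A_5$. Then $\bar\rho$ is modular of weight $\bigotimes_{v\mid p}\sigma_v$ if and only if $\sigma_v\in W^{\rm explicit}(\bar\rho|_{G_{F_v}})$ for all $v\mid p$.*

Modularity of a given weight is meant as in [GK]. It refers to any quaternion algebra over $F$ that is split above $p$, is split at no more than one infinite place, and is compatible with $\bar\rho$.

Theorem 2 follows from Theorem 1 exactly as in [GLS2]. For $p>2$, Gee and Kisin, building on [BLGG], define a set $W^{\rm BT}(\bar r)$ with
$$W^{\rm explicit}(\bar r)\subset W^{\rm BT}(\bar r)\subset W^{\rm cris}(\bar r).$$
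They prove Theorem 2 with $W^{\rm BT}$ in place of $W^{\rm explicit}$ ([GK, Cors. 4.5.7 and 5.5.4], in the numbering quoted in [GLS2]; see also [N]). By Theorem 1 the three sets coincide. The rest of this paper proves Theorem 1.

### 1.2. Previous work

Theorem 2 establishes the conjecture of Buzzard–Diamond–Jarvis [BDJ] and its ramified generalisations [S, BLGG]. For $p>2$, both theorems are due to Gee–Liu–Savitt [GLS2], following their treatment of the unramified case [GLS1]. Wang [W] adapted their local argument to $p=2$. That argument has four parts:

1. a structure theorem for Breuil–Kisin modules, proved with multi-indexed filtrations on Breuil modules and estimates on iterated monodromy;
2. a case analysis of $p$-adic digits, for irreducible $\bar r$;
3. the construction of maximal and minimal rank one models, and the transport of extension classes to them, for reducible $\bar r$;
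4. a second such transport, for $(\varphi,\hat G)$-modules, when the ratio of the two characters is cyclotomic.

To my knowledge, this is still the only complete route to Theorem 1. Bhatt–Gee–Kisin [BGK] obtain the structure theorem, and constraints on semisimplified reductions, by prismatic methods when $K$ is unramified. The results of Bartlett [B3] for ramified $K$ use a generalisation of the structure theorem of [GLS2]. The resolutions of Bartlett–Le Hung–Levin [BLL] allow any ramification, but require Hodge–Tate gaps smaller than $p$.

### 1.3. What is new

The contribution is the proof. It uses no result of [GLS2], and replaces the four parts above as follows.

* **Part 1** is replaced by the existence of a single vector with divisible Frobenius image. We find it by applying one Galois element to one congruence (§4).
* **Part 2** is replaced by choosing vectors of least valuation in a lattice (§5).
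* **Parts 3 and 4** are replaced by lifting the given mod $p$ module itself (§6). No change of model is needed. One equation shows both that the lift is Galois stable and that it has the right reduction, whether or not the ratio of characters is cyclotomic.

Several ideas have antecedents. Section 5 is an elementary rank two form of the semi-module method of Chen–Nie [CN], also used in [BGK]. Comparing dimensions with $H^1_f$ comes from [GLS1, GLS2], and Bartlett [B2] used such a comparison to lift extensions of Breuil–Kisin modules over unramified fields. The estimate in Lemma 5 is the one behind the uniqueness of Galois actions in [GLS1, GLS2]. The duality argument in §6.4 is standard (compare [BDJ, GLS1]). All of these steps are proved here.

## 2. Background

Coefficients lie in a finite extension $E/\mathbb Q_p$, with ring of integers $\mathcal O$, uniformiser $\varpi$ and residue field $\mathbb F$. We enlarge $E$ freely, and "irreducible" means absolutely irreducible. A bar denotes reduction modulo $\varpi$. The *$\kappa$-jumps* of a crystalline representation are the negatives of its $\kappa$-Hodge–Tate weights.

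### 2.1. Rings

Let $C$ be the completion of $\overline K$. Fix a uniformiser $\pi$ of $K$, with Eisenstein polynomial $P(u)$ over $W(k)$. Fix a compatible system $\pi^\flat=(\pi^{1/p^n})_n$, generating a field $K_\infty$. Embed $W(k)[[u]]$ in $A_{\inf}=W(\mathcal O_{C^\flat})$ by $u\mapsto[\pi^\flat]$, and put
$$S=W(k)[[u]]\otimes_{\mathbb Z_p}\mathcal O\ \subset\ A=A_{\inf}\otimes_{\mathbb Z_p}\mathcal O\ \subset\ B=W(C^\flat)\otimes_{\mathbb Z_p}\mathcal O .$$
Frobenius $\varphi$ acts $\mathcal O$-linearly on these rings, with $\varphi(u)=u^p$. It commutes with the action of $G_K$ on $A$ and $B$.

The embeddings $\iota_i$ decompose every $S$-module as $M=\bigoplus_iM_i$, with $S_i=\mathcal O[[u]]$. Frobenius maps component $i-1$ to component $i$, and $G_K$ preserves components.

Fix $\tau\in G_K$ with $\tau(\pi^{1/p})\ne\pi^{1/p}$. Then $\tau(u)=[\epsilon]u$ for a generator $\epsilon$ of $\mathbb Z_p(1)$. Put
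$$\mu=[\epsilon]-1,\qquad \gamma=u\,\varphi^{-1}(\mu).$$
Both $P(u)$ and $\mu/\varphi^{-1}(\mu)$ generate the kernel of $A_{\inf}\to\mathcal O_C$, and $\gamma$ has nonzero image in $\mathcal O_C$. Normalise the valuation $v$ on $C^\flat$ and on $\mathbb F((u))$ by $v(u)=1$. Then
$$v(\bar\gamma)=1+\frac e{p-1}.$$

If $\alpha\in A$ reduces to a non-zero-divisor of $\bar A$, then $\alpha$ is a non-zero-divisor and
$$A\cap\alpha A[1/p]=\alpha A. \tag{1}$$
The same holds in each $A_i$ and $S_i$.

### 2.2. Results used

**(F) Fontaine's functor** [F]. For an $\mathbb F$-representation $\bar T$ of $G_K$, put
$$M(\bar T)=\big(k((u))^{\rm sep}\otimes_{\mathbb F_p}\bar T\big)^{G_{K_\infty}}.$$
This is an exact functor to $\varphi$-modules that are free over $\bar S[1/u]$, and $C^\flat\otimes_{k((u))}M(\bar T)=C^\flat\otimes_{\mathbb F_p}\bar T$.

**(K1) Kisin's functor** ([Ki, §§1.2, 1.3, 2.1]; see also [KP, Thm. 3.3.2]). Let $T$ be a stable $\mathcal O$-lattice in a crystalline representation $V$ with nonnegative jumps. There is a functorial $\varphi$-stable finite free $S$-submodule $\mathfrak M(T)\subset B\otimes_{\mathcal O}T$ with
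$$B\otimes_S\mathfrak M(T)=B\otimes_{\mathcal O}T.$$
Its reduction is an $\bar S$-lattice in $M(\bar T)$. The $E$-linear functor $V\mapsto\mathfrak M(V)=\mathfrak M(T)[1/p]$ to $\varphi$-modules over $S[1/p]$ is exact and fully faithful.

**(K2) Hodge type** [Ki, Lemmas 1.2.1, 1.2.2]. The matrix of $\varphi:\mathfrak M(T)_{i-1}\to\mathfrak M(T)_i$ is invertible over $S_i[1/P(u)]$. For $\kappa\mid i$, its elementary divisors over $E[[u-\kappa(\pi)]]$ are the $(u-\kappa(\pi))^h$, where $h$ runs through the $\kappa$-jumps. Hence its determinant modulo $\varpi$ has valuation equal to the sum of all jumps at all $\kappa\mid i$.

**(K3) Galois action** ([GLS1] for $p>2$; [B1, Thm. 2.1.12] in this form and for all $p$). For every $g\in G_K$,
$$(g-1)\mathfrak M(T)\subset\gamma A\,\mathfrak M(T).$$

These facts hold in every dimension, with no upper bound on the jumps. We also use local Tate duality, the local Euler characteristic formula, and two standard facts about crystalline characters. First, they exist with arbitrary labelled Hodge–Tate weights. Second, for a crystalline character $\chi\ne1$, the space $H^1_f(G_K,E(\chi))$ of crystalline extensions has dimension equal to the number of embeddings at which $\chi$ has positive Hodge–Tate weight [BK, Cor. 3.8.4].

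### 2.3. Characters

Let $\bar\chi$ be a character and $x=(x_i)$ a generator of $M(\bar\chi)$, with $\varphi(x_{i-1})=c_ix_i$. We call $n_i=v(c_i)$ the *exponents* of $x$, or of the lattice $\bar Sx$. The equations $p\alpha_{i-1}-\alpha_i=n_i$ have the unique solution
$$\alpha_i=\frac1{q-1}\sum_{l=1}^fp^{f-l}n_{i+l}.$$
Up to a unit defined over an unramified extension, $u^{-\alpha_i}x_i$ is fixed by $\varphi^f$. This gives the usual formula
$$\bar\chi|_{I_K}=\omega_i^{-(q-1)\alpha_i}=\prod_l\omega_l^{-n_l}\qquad\text{for every }i. \tag{2}$$

**Lemma 3.** *Let $w_\kappa\geq0$ be integers and put $n_i=\sum_{\kappa\mid i}w_\kappa$. If $\bar\chi|_{I_K}=\prod_i\omega_i^{-n_i}$, then $\bar\chi$ has a crystalline lift $\chi$ with jumps $w_\kappa$. Moreover, $\mathfrak M(\chi)/\varpi$ is the only lattice in $M(\bar\chi)$ with exponents $n_i$.*

*Proof.* Take any crystalline character $\chi$ with these jumps. By (K2), $\mathfrak M(\chi)/\varpi$ has exponents $n_i$. By (2), an unramified twist of $\chi$ lifts $\bar\chi$.

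Rescaling a generator by $(u^{d_i})_i$ changes its exponents by $pd_{i-1}-d_i$. These all vanish only if all $d_i=0$. ∎

## 3. A criterion for the existence of a lift

Fix integers $r_i\in[1,p]$. Put $h_{\kappa_i}=r_i$, and $h_\kappa=1$ for all other $\kappa$. A two-dimensional crystalline representation has *type $h$* if its $\kappa$-jumps are $\{0,h_\kappa\}$ for all $\kappa$.

Call a pair $(n,n')$ of nonnegative integers *admissible at $i$* if
$$n+n'=r_i+e-1\quad\text{and}\quad\max(n,n')\ge r_i.$$
Equivalently, $\{n,n'\}=\{r_i+\ell,\ e-1-\ell\}$ for some $\ell\in[0,e-1]$. The embeddings $\kappa\mid i$ can then be divided into two sets on which the $h_\kappa$ sum to $n$ and $n'$. We may place $\kappa_i$ in either set whose prescribed sum is at least $r_i$.

**Definition.** Let $\bar T$ be a two-dimensional $\mathbb F$-representation of $G_K$. A $\varphi$-stable $\bar S$-lattice $N\subset M(\bar T)$ is *good* if:

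* **(a)** for each $i$, the determinant of $\varphi:N_{i-1}\to N_i$ has valuation $r_i+e-1$;
* **(b)** for each $i$, there is $m\in N_{i-1}\setminus uN_{i-1}$ with $\varphi(m)\in u^{r_i}N_i$;
* **(c)** $(g-1)N\subset\gamma\bar AN$ for all $g\in G_K$.

Since $r_i\le p$, the condition on $m$ in (b) depends only on $m$ modulo $u$. So *we may take $m$ to be an $\mathbb F$-linear combination of any given basis of $N_{i-1}$.*

**Theorem 4.** *The following are equivalent.*

1. *$\bar T$ has a crystalline lift of type $h$.*
2. *$M(\bar T)$ contains a good lattice.*
3. *Either $\bar T$ has an upper triangular crystalline lift of type $h$, or $\bar T=\mathrm{Ind}_{G_{K_2}}^{G_K}\bar\psi$ is irreducible and $\bar\psi|_{I_K}=\prod_j\tilde\omega_j^{-n_j}$, with $(n_i,n_{i+f})$ admissible at $i$ for each $i$.*

We prove $1\Rightarrow2$ in §4, and $2\Rightarrow3$ in §§5 and 6.

For $3\Rightarrow1$, only the induced case needs an argument. Divide the embeddings $\kappa\mid i$ into two sets with sums $n_i$ and $n_{i+f}$. Each such $\kappa$ has two extensions to $K_2$, one above $i$ and one above $i+f$. Give these the jumps $(h_\kappa,0)$ if $\kappa$ is in the first set, and $(0,h_\kappa)$ otherwise. By Lemma 3 over $K_2$, the character $\bar\psi$ has a crystalline lift with these jumps. Its induction has type $h$.

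*Proof of Theorem 1 from Theorem 4.* Given $\sigma_{a,b}$, put $r_i=a_i-b_i+1$. Choose a character $\bar\eta$ with $\bar\eta|_{I_K}=\prod_i\omega_i^{b_i}$, and put $\bar T=\bar r^\vee\otimes\bar\eta$. By Lemma 3 applied to $\bar\eta^{-1}$, there is a crystalline lift $\eta$ of $\bar\eta$ with Hodge–Tate weight $b_i$ at $\kappa_i$ and $0$ elsewhere.

Under the correspondence $\rho\mapsto\rho^\vee\otimes\eta$ on lifts, condition 1 says that $\sigma_{a,b}\in W^{\rm cris}(\bar r)$. Condition 3 says that $\sigma_{a,b}\in W^{\rm explicit}(\bar r)$. Condition 2 does not involve the $\kappa_i$. ∎

## 4. A crystalline lift gives a good lattice

Let $T$ be a lift of type $h$, and put $\mathfrak M=\mathfrak M(T)$. The lattice $\mathfrak M/\varpi$ satisfies (a) by (K2) and (c) by (K3). To prove (b), fix $i$ and write
$$r=r_i,\qquad z=u-\kappa_i(\pi).$$

By (K2), the matrix of $\varphi:\mathfrak M_{i-1}\to\mathfrak M_i$ has rank one modulo $z$, and its determinant is divisible by $z^r$. After a change of basis in $\mathrm{GL}_2(\mathcal O)$, we get a basis $m_1,m_2$ of $\mathfrak M_{i-1}$ such that
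$$x_1=\varphi(m_1)\notin z\mathfrak M_i,\qquad x_2=\varphi(m_2)\in z\mathfrak M_i.$$
In the free $E[z]/z^r$-module $\mathfrak M_i[1/p]/z^r$, the vector $x_1$ is part of a basis and $x_1\wedge x_2=0$. Hence
$$x_2\equiv\lambda x_1\pmod{z^r\mathfrak M_i[1/p]},\qquad\text{where }\lambda=\sum_{n=1}^{r-1}\lambda_nz^n,\quad\lambda_n\in E. \tag{3}$$

It suffices to show that every $\lambda_n$ lies in $\varpi\mathcal O$. Then $x_2-\lambda x_1\in z^r\mathfrak M_i$ by (1), and reduction modulo $\varpi$ shows that $\bar m_2$ satisfies (b).

**The action of $\tau$ on $z$.** In $A_i$ we have
$$\tau(z)-z=u\mu=(\text{unit})\cdot\gamma\prod_{\kappa\mid i}(u-\kappa(\pi))=\beta z,\qquad\text{with }\beta\in uA_i.$$
The ring $A_i[1/p]/z$ is an algebra over both $C$ and $E$. In it, $\gamma$ is the image of an element of $C^\times$, and $u-\kappa(\pi)$ is the image of an element of $E^\times$ for $\kappa\neq\kappa_i$. So $\beta$ is a unit in this ring, and therefore in $A_i[1/p]/z^r$.

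Put $w=1+\beta$ and $[n]=1+w+\dots+w^{n-1}$. Then $\tau(z)=wz$ and
$$\tau(z^n)-z^n=\beta[n]z^n.$$
For $1\le n<p$, the element $[n]$ is a unit of $A_i$. Indeed, it is congruent to $n$ modulo $u$, and $u$ lies in the Jacobson radical.

**The action of $\tau$ on (3).** Applying $\varphi$ to (K3), and using $\varphi(\gamma)=u^p\mu$, gives
$$\tau(x_j)=x_j+u^p\mu\,(c_{j1}x_1+c_{j2}x_2),\qquad c_{jl}\in A_i.$$
The element $\tau$ acts on $(A_i[1/p]/z^r)\otimes_{S_i}\mathfrak M_i$. In this module, substitute $x_2=\lambda x_1$ into $\tau(x_2)=\tau(\lambda)\tau(x_1)$ and compare coefficients of $x_1$. We obtain
$$\tau(\lambda)-\lambda\equiv u^p\mu\,Q\pmod{z^rA_i[1/p]},$$
where
$$Q=c_{21}+c_{22}\lambda-\tau(\lambda)(c_{11}+c_{12}\lambda).$$
Since $u^p\mu=u^{p-1}\beta z$, cancelling $\beta$ and then $z$ yields
$$\sum_{n=1}^{r-1}\lambda_n[n]z^{n-1}\equiv u^{p-1}Q\pmod{z^{r-1}A_i[1/p]}. \tag{4}$$

**Conclusion.** Suppose that some $\lambda_n\notin\varpi\mathcal O$, and take the least such $n$. Then $n\le r-1\le p-1$.

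Modulo $z^nA_i[1/p]$, the elements $\lambda$ and $\tau(\lambda)$ are represented by elements of $A_i$, and hence so is $Q$. Also $u^{p-1}\in(\varpi,z^n)A_i$. Therefore (4) gives
$$\lambda_n[n]z^{n-1}\in\varpi A_i+z^nA_i[1/p].$$
Multiply by $\lambda_n^{-1}[n]^{-1}\in A_i$ and use (1). This gives $z^{n-1}\in(\varpi,z^n)A_i$, that is, $u^{n-1}\in u^n\bar A_i$. But $u$ is neither a zero-divisor nor a unit in $\bar A_i$. This contradiction proves (b). ∎

## 5. The irreducible case

Let $\bar T$ be irreducible, with a good lattice $N$. Write $\bar T=\mathrm{Ind}_{G_{K_2}}^{G_K}\bar\psi$, where $\bar\psi\neq\bar\psi^q$ on inertia.

By Shapiro's lemma, $M=M(\bar T)$ is the $\varphi$-module of $\bar\psi$ over $K_2$, with scalars restricted. So there are vectors $x_j$, for $j\in\mathbb Z/2f$, with
$$M_i=\mathbb F((u))x_i\oplus\mathbb F((u))x_{i+f},\qquad\varphi(x_{j-1})=c_jx_j.$$
Put $n_j=v(c_j)$, and define $\alpha_j$ by $p\alpha_{j-1}-\alpha_j=n_j$. By (2) over $K_2$,
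$$\bar\psi|_{I_K}=\tilde\omega_j^{-(q^2-1)\alpha_j}=\prod_l\tilde\omega_l^{-n_l}\qquad\text{for every }j.$$
Since $\tilde\omega_{j+f}=\tilde\omega_j^q$ and $\bar\psi\ne\bar\psi^q$ on inertia, we have
$$\alpha_j-\alpha_{j+f}\notin\mathbb Z. \tag{5}$$

Define a valuation on $M_i$ by
$$v(\xi x_i+\xi'x_{i+f})=\min\big(v(\xi)+\alpha_i,\ v(\xi')+\alpha_{i+f}\big). \tag{6}$$
It satisfies $v(\varphi m)=p\,v(m)$. Replacing $x_j$ by $u^{d_j}x_j$ replaces $\alpha_j$ by $\alpha_j+d_j$ and leaves $v$ unchanged. We may therefore assume that:

> $\alpha_j$ is the least element of $\alpha_j+\mathbb Z$ that is the valuation of a vector of $N_j$.

Here the index of $N_j$ is read modulo $f$. Choose $m_j\in N_j$ with $v(m_j)=\alpha_j$. We will show that, with this normalisation, every pair $(n_i,n_{i+f})$ is admissible.

**The vectors $m_i,m_{i+f}$ form a basis of $N_i$.** By (5), formula (6) also holds with $m_i,m_{i+f}$ in place of $x_i,x_{i+f}$. In particular these vectors form a basis of $M_i$. Suppose a vector of $N_i$ has a nonintegral coordinate in this basis. Subtracting the integral parts of both coordinates leaves a vector of $N_i$ whose valuation lies in $\alpha_i+\mathbb Z_{<0}$ or $\alpha_{i+f}+\mathbb Z_{<0}$. This contradicts minimality.

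**We have $n_j\geq0$.** The vector $\varphi(m_{j-1})\in N_j$ has valuation $p\alpha_{j-1}=\alpha_j+n_j$, so this follows from minimality.

**We have $n_i+n_{i+f}=r_i+e-1$.** Consider the matrix expressing $m_i,m_{i+f}$ in terms of $x_i,x_{i+f}$. By (5) and (6), its diagonal entries are units. Its off-diagonal entries have valuations greater than $\alpha_i-\alpha_{i+f}$ and $\alpha_{i+f}-\alpha_i$ respectively, so their product has positive valuation. Hence its determinant is a unit. The valuation in (a) can therefore be computed using the $x_j$, where it equals $n_i+n_{i+f}$.

**We have $\max(n_i,n_{i+f})\ge r_i$.** Take the vector $m$ in (b) to be an $\mathbb F$-linear combination of $m_{i-1}$ and $m_{i-1+f}$. Then $v(m)=\alpha_{j-1}$ for some $j\in\{i,i+f\}$. The vector $u^{-r_i}\varphi(m)\in N_i$ has valuation $\alpha_j+n_j-r_i$. By minimality, $n_j\geq r_i$.

This proves $2\Rightarrow3$ for irreducible $\bar T$. ∎

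## 6. The reducible case

Let $0\to\bar\chi_1\to\bar T\to\bar\chi_2\to0$ be an extension of characters, possibly split, and let $N$ be a good lattice. Choose an $\bar S$-basis $x,x'$ of $N$ such that $x$ generates $N\cap M(\bar\chi_1)$. Then
$$\varphi(x)=\bar ax,\qquad\varphi(x')=\bar bx'+y_Nx,\qquad\text{with }\bar a,\bar b,y_N\in\bar S. \tag{7}$$
Put
$$t_i=v(\bar a_i),\qquad s_i=v(\bar b_i),\qquad J=\{i:t_i<r_i\}.$$
By (a), $s_i+t_i=r_i+e-1$.

Let $i\in J$, and take the vector $m$ in (b) to be an $\mathbb F$-linear combination of $x_{i-1}$ and $x'_{i-1}$. Since $t_i<r_i$, the coefficient of $x'_{i-1}$ is nonzero. It follows that $s_i\ge r_i$ for $i\in J$, and that $y_N$ lies in
$$Y=\{y\in\bar S:\ y_i\in\mathbb F\,\bar a_i+u^{r_i}\mathbb F[[u]]\text{ for all }i\in J\}.$$
The same argument applies to every module of the form (7), with the same $\bar a$ and $\bar b$, that satisfies (b). Note that
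$$\dim_{\mathbb F}\bar S/Y=\sum_{i\in J}(r_i-1). \tag{8}$$

Each pair $(s_i,t_i)$ is admissible. So there is a set $\Sigma$ of embeddings of $K$ with
$$\sum_{\kappa\in\Sigma,\ \kappa\mid i}h_\kappa=s_i,\qquad\kappa_i\in\Sigma\iff i\in J.$$
In particular,
$$\sum_is_i-|\Sigma|=\sum_{\kappa\in\Sigma}(h_\kappa-1)=\sum_{i\in J}(r_i-1). \tag{9}$$

By (2) and Lemma 3, there are crystalline lifts $\chi_1,\chi_2$ of $\bar\chi_1,\bar\chi_2$ whose $\kappa$-jumps are $(0,h_\kappa)$ for $\kappa\in\Sigma$ and $(h_\kappa,0)$ otherwise. These characters are distinct, and every crystalline extension of $\chi_2$ by $\chi_1$ has type $h$.

By the uniqueness in Lemma 3, $\mathfrak M(\chi_1)$ and $\mathfrak M(\chi_2)$ reduce to $\bar Sx$ and $N/\bar Sx$. Fix generators lifting $x$ and the image of $x'$. Frobenius multiplies them by elements $a,b\in S$ lifting $\bar a,\bar b$.

In §§6.1–6.3 we assume that we are **not** in the case
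$$t_i=0\ \text{ and }\ r_i=p\quad\text{for all }i. \tag{$*$}$$

### 6.1. Counting crystalline extensions

For $y\in S$, let $\mathfrak M_y=Sx\oplus Sx'$ be the extension of $\mathfrak M(\chi_2)$ by $\mathfrak M(\chi_1)$ given by
$$\varphi(x)=ax,\qquad\varphi(x')=bx'+yx.$$
Replacing $x'$ by $x'+\xi x$ changes $y$ by
$$d(\xi)=a\varphi(\xi)-b\xi.$$
Put $H=S/d(S)$. Then $H[1/p]$ is the group of extensions of $\mathfrak M(\chi_2)[1/p]$ by $\mathfrak M(\chi_1)[1/p]$. An element of $\ker d$ defines a morphism $\mathfrak M(\chi_2)\to\mathfrak M(\chi_1)$, so $d$ is injective by (K1).

We claim that $H$ is a finitely generated $\mathcal O$-module of rank $\sum_i s_i$. For large $n$, the operator $\bar b^{-1}\bar a\varphi$ is a contraction of $u^n\bar S$. So $\bar d$ maps $u^n\bar S$ bijectively onto $\bar bu^n\bar S$. Hence $\bar d$ has the same kernel and cokernel as the induced map $\bar S/u^n\bar S\to\bar S/\bar bu^n\bar S$. They are therefore finite, and
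$$\dim\operatorname{coker}\bar d-\dim\ker\bar d=\sum_is_i.$$
By the snake lemma, $\operatorname{coker}\bar d=H/\varpi H$ and $\ker\bar d\cong H[\varpi]$. Since $H$ is compact, it is finitely generated by Nakayama's lemma, and the claim follows.

By (K1), the crystalline extensions of $\chi_2$ by $\chi_1$ give an $E$-subspace $H_{\rm cr}\subset H[1/p]$ of dimension
$$\dim_E H^1_f(G_K,E(\chi_1\chi_2^{-1}))=|\Sigma|.$$
Let $Z\subset S$ be the preimage of $H_{\rm cr}$, and let $\bar Z$ be its image in $\bar S$. Then $S/Z$ is a lattice in $H[1/p]/H_{\rm cr}$, so it is free of rank $\sum_is_i-|\Sigma|$. By (8) and (9),
$$\dim_{\mathbb F}\bar S/\bar Z=\dim_{\mathbb F}\bar S/Y. \tag{10}$$

### 6.2. Galois stability

**Lemma 5.** *For each $g\in G_K$, the map $c\mapsto\bar a\varphi(c)-g(\bar b)c$ is injective on $\gamma\bar A$.*

*Proof.* Extend $v$ to $\bar A=\mathcal O_{C^\flat}\otimes_{\mathbb F_p}\mathbb F$ by taking the minimum over the coordinates in an $\mathbb F_p$-basis of $\mathbb F$. Multiplication by a unit preserves $v$, and $\varphi$ multiplies it by $p$.

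An element $c$ of the kernel satisfies $t_i+p\,v(c_{i-1})=s_i+v(c_i)$ for all $i$. If $c\neq0$, then all $c_i$ are nonzero. Summing over $i$ gives
$$\sum_i(s_i-t_i)=(p-1)\sum_iv(c_i)\ \ge\ f(p-1)\,v(\bar\gamma)=f(p+e-1).$$
Since $s_i-t_i=r_i+e-1-2t_i$, this forces $(*)$, which we have excluded. ∎

Let $y\in Z$. Then $\mathfrak M_y[1/p]=\mathfrak M(V_y)$, as extensions, for a crystalline extension $V_y$ of $\chi_2$ by $\chi_1$. By (K3), each $g\in G_K$ acts by
$$g(x)=\lambda_gx,\qquad g(x')=\nu_gx'+c_gx,\qquad\text{with }c_g\in\gamma A[1/p].$$
Here $\lambda_g,\nu_g\in A$ give the action on the fixed generators of $\mathfrak M(\chi_1)$ and $\mathfrak M(\chi_2)$. Comparing coefficients of $x$ in $g\varphi(x')=\varphi g(x')$ gives
$$a\varphi(c_g)-g(b)c_g=\lambda_g\,g(y)-\varphi(\nu_g)\,y. \tag{11}$$

The right side lies in $A$. Suppose that $c_g\notin A$, and take the least $n\ge1$ with $\varpi^nc_g\in A$. By (1), $\varpi^nc_g\in\gamma A$. Its reduction is nonzero, and by (11) it is killed by the map of Lemma 5. This is impossible. Hence $c_g\in A$, and then $c_g\in\gamma A$ by (1).

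It follows that $B\otimes_S\mathfrak M_y$ is $G_K$-stable. It is an extension of $B\otimes\mathcal O(\chi_2)$ by $B\otimes\mathcal O(\chi_1)$. Since $C^\flat$ is algebraically closed, $\varphi-1$ is surjective on $B$, with kernel $\mathcal O$. Therefore
$$T_y=(B\otimes_S\mathfrak M_y)^{\varphi=1}\subset V_y$$
is a $G_K$-stable lattice. It is an extension of $\mathcal O(\chi_2)$ by $\mathcal O(\chi_1)$, and $B\otimes_{\mathcal O}T_y=B\otimes_S\mathfrak M_y$.

The free modules $\mathfrak M_y$ and $\mathfrak M(T_y)$ have the same span over $S[1/p]$ and the same span over $B$. Since $S[1/p]\cap B=S$, they are equal.

### 6.3. Lifting $\bar T$

Apply §4 to $T_y$. It shows that $\mathfrak M_y/\varpi$ satisfies (b) for every $y\in Z$. Thus $\bar Z\subset Y$, and (10) gives $\bar Z=Y$. We may therefore choose $y\in Z$ lifting $y_N$.

Matching bases gives an isomorphism of $\varphi$-modules $\mathfrak M_y/\varpi\cong N$. By (F), it extends to a $\varphi$-equivariant isomorphism
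$$C^\flat\otimes_{\mathbb F_p}\bar T_y\cong C^\flat\otimes_{\mathbb F_p}\bar T.$$
On both sides, $g\in G_K$ acts on the basis $x,x'$ by a triangular matrix with diagonal entries $\bar\lambda_g,\bar\nu_g$. Both off-diagonal entries lie in $\gamma\bar A$, by §6.2 and by (c) respectively. Both satisfy (11) modulo $\varpi$, because $g$ commutes with $\varphi$. By Lemma 5 they are equal.

So the isomorphism is $G_K$-equivariant. Taking $\varphi$-invariants gives $\bar T_y\cong\bar T$, and $T_y$ is the required upper triangular lift.

### 6.4. The case $(*)$

Now $\Sigma$ consists of all embeddings. Put $\chi=\chi_1\chi_2^{-1}$ and $\psi=\varepsilon\chi^{-1}$. We are free to twist $\chi_1$, and hence $\psi$, by any unramified character with trivial reduction.

The character $\psi$ has Hodge–Tate weight $1-p$ at $\kappa_i$, so it stays nontrivial under such twists. By duality and the Euler characteristic formula,
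$$\dim H^1(G_K,E(\chi))=[K:\mathbb Q_p]=\dim H^1_f(G_K,E(\chi)).$$
So every extension of $\chi_2$ by $\chi_1$ is crystalline. It remains to choose the twist so that the class $c\in H^1(G_K,\bar\chi)$ of $\bar T$ lifts to $H^1(G_K,\mathcal O(\chi))$.

By Tate duality, $c$ lifts if and only if it is orthogonal to
$$L=\ker\big(H^1(G_K,\bar\psi)\to H^1(G_K,(E/\mathcal O)(\psi))\big).$$
This kernel is the image of $H^0(G_K,(E/\mathcal O)(\psi))$ under the connecting map. If $\bar\psi\ne1$, then $L=0$ and we are done.

If $\bar\psi=1$, write $\psi=1+\varpi^n\delta$ with $\delta:G_K\to\mathcal O$ and $n$ maximal. Then $\bar\delta:G_K\to\mathbb F$ is a nonzero homomorphism. The group $H^0$ above is $\varpi^{-n}\mathcal O/\mathcal O$, and $L=\mathbb F\bar\delta$.

Fix a Frobenius element $\Phi\in G_K$. Let $\delta_0:G_K\to\mathbb F$ be the unramified homomorphism with $\delta_0(\Phi)=1$.

* Suppose $\langle c,\delta_0\rangle=0$. Replace $E$ by a ramified extension, so that $n\ge2$. Twist $\psi$ by the unramified character $\Phi\mapsto1+\varpi$. Then $L=\mathbb F\delta_0$, so $c$ lifts.
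* Suppose $\langle c,\delta_0\rangle\ne0$. First twist so that $\psi(\Phi)=1$, and define $n$ and $\delta$ for this $\psi$. Then $\bar\delta(\Phi)=0$, so $\bar\delta$ and $\delta_0$ are linearly independent. For $\xi\in\mathcal O$, a further unramified twist by $\Phi\mapsto1+\varpi^n\xi$ gives $L=\mathbb F(\bar\delta+\bar\xi\delta_0)$. Choose $\xi$ so that this line is orthogonal to $c$. Then $c$ lifts.

This completes the proof of Theorem 4, and hence of Theorems 1 and 2. ∎
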